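\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\def\ba{\mathbf{a}}
\def\bg{\mathbf{g}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bG{\mathbf{G}}
\def\bR{\mathbf{R}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bone{\mathbf{1}}
\def\TV{{\rm TV}}
\def\Sym{{\rm Sym}}
\def\<{\langle}
\def\>{\rangle}
\def\bnd{\beta^{{\rm 2nd}}}
\def\lnd{\lambda^{{\rm 2nd}}}
\def\bbS{\mathbb{S}}
\def\reals{\mathbb{R}}
\def\E{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\normal{{\sf N}}
\def\sT{{\sf T}}

\begin{document}

\title{The limitation of spectral methods via the volume of an ellipsoid:\\
A short proof for Gaussian matrices and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
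An $n\times n$ symmetric Gaussian matrix may or may not contain a principal
submatrix of size $L$ whose entries have mean one. Montanari, Reichman and
Zeitouni proved that, for $L\le(1-\epsilon)\sqrt n$, the eigenvalues do not
suffice to decide this with vanishing error. They derived this from a theorem on
rank-one perturbations of Gaussian tensors of order $k$, valid for
signal-to-noise ratios $\beta$ below an explicit threshold $\bnd_k$.

We give a short proof of both results. The second moment of the likelihood ratio
is bounded by the volume of a body in $\reals^n$ relative to the unit ball. The
definition of $\bnd_k$ places this body inside an ellipsoid, obtained by
stretching the ball along one axis. This gives the bound
$(1-(\beta/\bnd_k)^{4/k})^{-1/2}$ for all $n$ and $k$, with no tail estimate,
large deviations principle or special function. The theorem for asymmetric
tensors follows by the inequality of arithmetic and geometric means.
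\end{abstract}

\section{Introduction}

Suppose that we are shown the eigenvalues of a random symmetric matrix $\bX$, and
must decide whether $\bX$ is pure Gaussian noise or noise plus a signal of rank
one. A strong signal pushes one eigenvalue away from the others. Montanari,
Reichman and Zeitouni \cite{MRZ} showed that, below the strength at which this
happens, no function of the eigenvalues gives a \emph{reliable} test, that is, one
whose two error probabilities tend to zero. We reprove their results in full.
These concern three settings.

\vspace{0.2cm}

\noindent{\bf The Gaussian hidden clique problem.}
Let $\bZ$ belong to the Gaussian Orthogonal Ensemble (GOE), with variance $1/n$
off the diagonal and $2/n$ on it. The observation is either $\bZ$ or
$n^{-1/2}\bone_U\bone_U^{\sT}+\bZ$, where $\bone_U$ is the indicator of a set
$U\subseteq[n]$ of size $L$. The top eigenvalue gives a reliable test for
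$L\ge(1+\epsilon)\sqrt n$ \cite{FP}. The main theorem of \cite{MRZ} excludes all
reliable eigenvalue tests for $L\le(1-\epsilon)\sqrt n$.

\vspace{0.2cm}

\noindent{\bf Rank-one matrices in Gaussian noise.}
More generally, the signal may be $\beta\bv\bv^{\sT}$ for a unit vector $\bv$, and
the threshold is $\beta=1$. The second moment method reduces the problem to a
bound on $\E\,e^{n\beta^2q^2/2}$, where $q$ is one coordinate of a uniform unit
vector in $\reals^n$. This bound is where the work lies in earlier proofs. Ours
is
\begin{equation}\label{eq:intro}
\E\,e^{n\beta^2q^2/2}\;\le\;\E\,(1-\beta^2q^2)^{-n/2}\;=\;(1-\beta^2)^{-1/2}\,.
\end{equation}
The inequality is $e^x\le 1/(1-x)$. The equality says that stretching the unit
ball along one axis multiplies its volume by the stretching factor.

\vspace{0.2cm}

\noindent{\bf Rank-one tensors in Gaussian noise.}
For tensors of order $k$, the exponent contains $q^k$ in place of $q^2$, and the
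threshold $\bnd_k$ of \cite{MRZ} is the value of a minimization problem. Earlier
proofs estimate the contributions of small and large $q$ separately. We observe
that a change of scale in the definition of $\bnd_k$ makes the argument
\eqref{eq:intro} work for every $k$, all the way to the threshold.

\vspace{0.2cm}

The reduction to a second moment is that of \cite{MRZ}; we prove it again so that
the paper is self-contained. Our contribution is the bound on this moment.
Section \ref{sec:related} compares it with previous ones and credits its
ingredients.

\section{Main result for spectral detection}

Write the GOE matrix as $\bZ=(\bG+\bG^{\sT})/\sqrt{2n}$, where $\bG$ has i.i.d.\
$\normal(0,1)$ entries. Given $\beta\ge0$ and a unit vector $\bv\in\reals^n$, the
hypotheses are
\begin{equation}
H_0:\ \bX=\bZ\,,\qquad\qquad H_{1,\beta}:\ \bX=\beta\bv\bv^{\sT}+\bZ\,.
\end{equation}
The hidden clique alternative $H_{1,L}$ corresponds to $\bv=\bone_U/\sqrt L$ and
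$\beta=L/\sqrt n$. Let $Q_0$ and $Q_1$ be the laws of the ordered eigenvalues of
$\bX$ under the null and under the alternative.

\begin{definition}
A sequence of probability measures $(\prob_{1,n})$ is contiguous with respect to
$(\prob_{0,n})$ if $\prob_{1,n}(A_n)\to0$ whenever $\prob_{0,n}(A_n)\to0$. The
alternative is spectrally contiguous with respect to $H_0$ if $Q_1$ is contiguous
with respect to $Q_0$.
\end{definition}

Taking for $A_n$ the rejection region of a test, we see that spectral contiguity
excludes reliable eigenvalue tests. The following is the main theorem of
\cite{MRZ}, together with a bound for finite $n$.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $\beta\in[0,1)$, unit vectors $\bv$ and Borel sets
$B\subseteq\reals^n$,
\begin{equation}\label{eq:main}
Q_1(B)\le(1-\beta^2)^{-1/4}\,Q_0(B)^{1/2}\,.
\end{equation}
Hence $H_{1,\beta}$ is spectrally contiguous with respect to $H_0$ for any
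sequences $\bv(n)$ and $\beta(n)$ with $\limsup_n\beta(n)<1$. In particular, so is
$H_{1,L}$ when $\limsup_n L(n)/\sqrt n<1$.
\end{theorem}

\subsection{Contiguity and the second moment}

All our models are functions of a randomly shifted standard Gaussian vector. One
standard lemma \cite{IS} therefore covers them all. We use the convention
$\|\prob_1-\prob_0\|_{\TV}=\sup_A|\prob_1(A)-\prob_0(A)|$.

\begin{lemma}\label{lem:second}
Let $\bg\sim\normal(0,I_N)$, and let $\ba,\ba'$ be i.i.d.\ bounded random vectors
in $\reals^N$, independent of $\bg$. For a measurable map $\phi$, let $\prob_0$ and
$\prob_1$ be the laws of $\phi(\bg)$ and $\phi(\ba+\bg)$. Set
$M=\E\,e^{\<\ba,\ba'\>}$. Then, for all measurable $A$,
\[
\prob_1(A)\le\sqrt{M\,\prob_0(A)}\,,\qquad\text{and}\qquad
\|\prob_1-\prob_0\|_{\TV}\le\sqrt{M-1}\,.
\]
\end{lemma}

\begin{proof}
The law of $\ba+\bg$ has density
$\Lambda(\by)=\E\,e^{\<\ba,\by\>-\|\ba\|^2/2}$ with respect to that of $\bg$. Thus
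$\E\Lambda(\bg)=1$ and, integrating first over $\bg$,
\[
\E\,\Lambda(\bg)^2=\E\,e^{(\|\ba+\ba'\|^2-\|\ba\|^2-\|\ba'\|^2)/2}=M\,.
\]
Now apply the Cauchy--Schwarz inequality to
$\prob_1(A)=\E[\Lambda(\bg)\bone_{\phi(\bg)\in A}]$ and to
$\prob_1(A)-\prob_0(A)=\E[(\Lambda(\bg)-1)\bone_{\phi(\bg)\in A}]$.
\end{proof}

\subsection{Method and structure of the paper}

It remains to bound $M$, which we do for all tensor orders at once. Section
\ref{sec:model} states the result for symmetric tensors and deduces Theorem
\ref{thm:main} from it. Section \ref{sec:proof} contains the comparison with an
ellipsoid. Section \ref{sec:asym} reduces asymmetric tensors to the same estimate,
and Section \ref{sec:related} discusses earlier work.

\section{The symmetric tensor model and the reduction}\label{sec:model}

\subsection{Notation}

We identify $\bigotimes^k\reals^n$ with the Euclidean space $\reals^{n^k}$, so
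that
\[
\<\bv_1\otimes\cdots\otimes\bv_k,\ \bv'_1\otimes\cdots\otimes\bv'_k\>
=\prod_{i=1}^k\<\bv_i,\bv'_i\>\,.
\]
The symmetrization $\Sym(\bY)$ is the average of a tensor $\bY$ over the $k!$
permutations of its indices. From now on, $\bG\in\bigotimes^k\reals^n$ has i.i.d.\
$\normal(0,1)$ entries.

Throughout, $\bu$ is uniform on the unit sphere $\bbS^{n-1}$ and $q=u_1$ is its
first coordinate. By symmetry, $\E q^2=1/n$, and the inner product of two
independent uniform unit vectors has the law of $q$.

\subsection{The model and its threshold}

For $k\ge2$ and $\beta\ge0$, let $\prob_\beta$ be the law of
\begin{equation}\label{eq:model}
\bX=\beta\,\bv^{\otimes k}+\bZ\,,\qquad \bZ=\sqrt{2/n}\;\Sym(\bG)\,,
\end{equation}
with $\bv$ uniform on $\bbS^{n-1}$ and independent of $\bG$. When $k=2$, the noise
is the GOE matrix above. The threshold of \cite{MRZ} is
\[
\bnd_k=\inf_{t\in(0,1)}\sqrt{-t^{-k}\log(1-t^2)}\,.
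\]
In other words, it is the largest number such that
\begin{equation}\label{eq:threshold}
(\bnd_k)^2\,t^k\le-\log(1-t^2)\qquad\text{for all }t\in[0,1)\,.
\end{equation}
Since $-\log(1-t^2)\ge t^2$, we have $\bnd_k\ge1$. Letting $t\to0$ shows that
$\bnd_2=1$.

\begin{theorem}\label{thm:tensor}
Let $k\ge2$ and $0\le\beta<\bnd_k$, and set $\theta=(\beta/\bnd_k)^{4/k}$.

\noindent
(a) For all $n$ and all Borel sets $A$, we have
$\prob_\beta(A)\le(1-\theta)^{-1/4}\,\prob_0(A)^{1/2}$. In particular,
$\prob_\beta$ is contiguous with respect to $\prob_0$.

\noindent
(b) If $k\ge3$, then $\|\prob_\beta-\prob_0\|_{\TV}\to0$ as $n\to\infty$.
\end{theorem}

\subsection{Reduction to the case $k=2$, and proof of Theorem \ref{thm:main}}

For an orthogonal matrix $\bR$, conjugation by $\bR$ preserves eigenvalues and the
law of $\bZ$, and it replaces $\bv$ by $\bR\bv$. So $Q_1$ does not depend on
$\bv$, and it is unchanged if $\bv$ is drawn uniformly from the sphere. Apply
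Theorem \ref{thm:tensor}(a) with $k=2$, so that $\theta=\beta^2$, to the set $A$ of
symmetric matrices whose vector of ordered eigenvalues lies in $B$. This gives
\eqref{eq:main}. When $\limsup_n\beta(n)<1$, the constant in \eqref{eq:main} is
bounded for large $n$, and contiguity follows. \qed

\section{Proof of Theorem \ref{thm:tensor}}\label{sec:proof}

The only integral over the sphere that we need to evaluate is classical.

\begin{lemma}\label{lem:volume}
For all $n\ge1$ and $\theta\in[0,1)$, we have
$\E\,(1-\theta q^2)^{-n/2}=(1-\theta)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\rho(\bu)=(1-\theta u_1^2)^{-1/2}$. In polar coordinates, $\E\rho(\bu)^n$ is
the volume of the set $\{r\bu:\ \bu\in\bbS^{n-1},\ 0\le r\le\rho(\bu)\}$ divided by
that of the unit ball. This set is the ellipsoid
\[
\mathcal E=\{\bx\in\reals^n:\ (1-\theta)x_1^2+x_2^2+\cdots+x_n^2\le1\}\,,
\]
which is the unit ball stretched by the factor $(1-\theta)^{-1/2}$ along the first
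axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
We have $\bX=\sqrt{2/n}\;\Sym(\ba+\bG)$ with
$\ba=\beta\sqrt{n/2}\;\bv^{\otimes k}$. Hence Lemma \ref{lem:second} applies, with
\[
M=\E\,e^{n\beta^2q^k/2}\;\le\;I_n(\beta):=\E\,e^{n\beta^2|q|^k/2}\,.
\]

(a) Take $t=\sqrt\theta\,|q|$ in \eqref{eq:threshold}. Since
$(\bnd_k)^2\,\theta^{k/2}=\beta^2$, this gives
\begin{equation}\label{eq:key}
\beta^2|q|^k\le-\log(1-\theta q^2)\,.
\end{equation}
Multiplying by $n/2$, exponentiating and using Lemma \ref{lem:volume}, we get
\begin{equation}\label{eq:bound}
I_n(\beta)\le\E\,(1-\theta q^2)^{-n/2}=(1-\theta)^{-1/2}\,.
\end{equation}
The claim follows from Lemma \ref{lem:second}.

(b) Let $k\ge3$ and $W_n=e^{n\beta^2|q|^k/2}$. Then $W_n\to1$ in probability,
because $\E\,(n|q|^k)^{2/k}=n^{2/k-1}\to0$. Choose $p>1$ with
$\sqrt p\,\beta<\bnd_k$. By \eqref{eq:bound}, applied to $\sqrt p\,\beta$, the
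moments $\E W_n^p=I_n(\sqrt p\,\beta)$ are bounded in $n$. Thus $(W_n)$ is
uniformly integrable, and
\begin{equation}\label{eq:limit}
I_n(\beta)=\E W_n\to1\,.
\end{equation}
Lemma \ref{lem:second} completes the proof.
\end{proof}

\subsection{Remarks and consequences}

The following remarks are not used elsewhere.

\vspace{0.2cm}

\noindent{\bf Geometry of the threshold.}
The number $I_n(\beta)$ is the volume, relative to the unit ball, of the body $K$
whose radius in direction $\bu$ is $e^{\beta^2|u_1|^k/2}$. The boundary point of
$K$ in that direction is at distance $e^{\beta^2|u_1|^k/2}(1-u_1^2)^{1/2}$ from the
first axis. So, for $n\ge2$, the condition $\beta\le\bnd_k$ says exactly that $K$
lies in the cylinder of radius one around this axis. Inequality \eqref{eq:key}
says that, below the threshold, $K$ even lies in the ellipsoid $\mathcal E$, whose
length does not depend on $n$.

\vspace{0.2cm}

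\noindent{\bf Sharpness for matrices.}
Let $k=2$. Since $\sqrt n\,q$ converges in law to $\normal(0,1)$, Fatou's lemma
gives $\liminf_n I_n(\beta)\ge(1-\beta^2)^{-1/2}$. Thus \eqref{eq:bound} is the
best bound that is independent of $n$, and we recover the limit of the second
moment found in \cite{MRZ}.

\vspace{0.2cm}

\noindent{\bf A rate for tensors.}
The same ellipsoid makes \eqref{eq:limit} quantitative. Comparing the integrals of
$|x_1|^k$ over $\mathcal E$ and over the unit ball gives
$\E[|q|^k\rho(\bu)^{n+k}]=(1-\theta)^{-(k+1)/2}\,\E|q|^k$. Moreover,
$W_n-1\le W_n\log W_n$ and, by \eqref{eq:key},
$W_n\le\rho(\bu)^n\le\rho(\bu)^{n+k}$. Therefore
\[
I_n(\beta)-1\le\frac{n\beta^2}{2}\,(1-\theta)^{-(k+1)/2}\;\E|q|^k\,.
\]
For $\bg\sim\normal(0,I_n)$, the norm and the direction are independent, so
$\E|g_1|^k=\E\|\bg\|^k\,\E|q|^k\ge n^{k/2}\,\E|q|^k$ by Jensen's inequality. It
follows that $\|\prob_\beta-\prob_0\|_{\TV}=O(n^{-(k-2)/4})$ for fixed $k\ge3$ and
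$\beta<\bnd_k$.

\section{The asymmetric tensor model}\label{sec:asym}

For $\lambda\ge0$, let $\widetilde\prob_\lambda$ be the law of
\[
\bX=\lambda\,\bv_1\otimes\cdots\otimes\bv_k+n^{-1/2}\,\bG\,,
\]
where $\bv_1,\dots,\bv_k$ are uniform on $\bbS^{n-1}$, independent of each other
and of $\bG$. The threshold obtained for this model in \cite{MRZ} is
$\lnd_k=\sqrt{k/2}\;\bnd_k$.

\begin{theorem}\label{thm:asym}
Let $k\ge2$ and $0\le\lambda<\lnd_k$, and set $\theta=(\lambda/\lnd_k)^{4/k}$. For
all $n$ and all Borel sets $A$,
\[
\widetilde\prob_\lambda(A)\le(1-\theta)^{-k/4}\,\widetilde\prob_0(A)^{1/2}\,,
\]
so $\widetilde\prob_\lambda$ is contiguous with respect to $\widetilde\prob_0$. If
$k\ge3$, then $\|\widetilde\prob_\lambda-\widetilde\prob_0\|_{\TV}\to0$.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:second} with
$\ba=\lambda\sqrt n\;\bv_1\otimes\cdots\otimes\bv_k$ and
$\phi(\by)=n^{-1/2}\by$. Let $q_1,\dots,q_k$ be independent copies of $q$, and put
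$\beta=\lambda\sqrt{2/k}$, so that $\beta/\bnd_k=\lambda/\lnd_k$. By the inequality
of arithmetic and geometric means, $q_1\cdots q_k\le\frac1k\sum_i|q_i|^k$. Hence
\[
M=\E\,e^{n\lambda^2q_1\cdots q_k}
\le\prod_{i=1}^k\E\,e^{n\lambda^2|q_i|^k/k}=I_n(\beta)^k\,.
\]
Both claims now follow from \eqref{eq:bound} and \eqref{eq:limit}.
\end{proof}

\section{Related work}\label{sec:related}

The statements of our three theorems, apart from the bounds for finite $n$, are
due to Montanari, Reichman and Zeitouni \cite{MRZ}. So is the plan of randomizing
the direction of the signal and applying the second moment method. To control the
resulting integral, they discard large values of $q$ by a large deviations
principle. They then write $q$ as a ratio involving a $\chi^2$ variable, truncate
that variable, and pass to the limit by dominated convergence. Inequality
\eqref{eq:key} and Lemma \ref{lem:volume} replace these estimates. For asymmetric
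tensors they also classify the critical points of a function of $k$ variables,
which Section \ref{sec:asym} avoids.

For matrices, the shortest earlier published proofs that we know are those of
Perry, Wein, Bandeira and Moitra. In \cite[Theorem 3.7]{PWBM16} they identify the
second moment as a confluent hypergeometric function and compute its limit. In
\cite[Section 3]{PWBM18} they show that the overlap of two independent signals is
subgaussian, deduce a tail bound, and integrate it; the uniform measure on the
sphere is reached by conditioning a Gaussian prior and comparing the two. For
Theorem \ref{thm:main} alone, one may instead use their result for random signs,
which rests on Hoeffding's lemma. Familiar variants linearize the square with an
auxiliary Gaussian variable, or compare the moments of the overlap with Gaussian
moments. These give the same constant as \eqref{eq:intro}, so we claim no novelty
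for that constant. All these arguments first establish distributional information
about the overlap, whereas \eqref{eq:intro} uses a pointwise inequality and the
scaling of volume.

The simplification is greater for tensors. A Gaussian tail bound $e^{-nt^2/2}$ for
$q$ controls $I_n(\beta)$ only up to $\beta=1$, while $\bnd_3\approx1.40$
\cite{MRZ}. Perry, Wein and Bandeira \cite[Lemma 3.1]{PWB} accordingly combine a
local subgaussian estimate with the rate function of $q$, which they obtain from
asymptotics of the incomplete beta function. By conditioning on the noise, they
also prove indistinguishability beyond $\bnd_k$. Jagannath, Lopatto and Miolane
\cite{JLM} study the exact transition using spin glass theory. Our argument does
not recover these stronger results. Nor does it give the limiting law of the
likelihood ratio, which is known for spiked matrix models \cite{OMH,JO}.

Lemma \ref{lem:volume} is not new: it is the normalization of the angular central
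Gaussian distribution of directional statistics \cite{Tyler}. The closest
precedent that we know for the comparison in \eqref{eq:intro} is the work of Kent,
Ganeiber and Mardia \cite{KGM}. For the purpose of rejection sampling, they bound
the exponential of a quadratic form on the sphere by an angular central Gaussian
density. To our knowledge, the use of this comparison for the detection problem
is new, as are the rescaling \eqref{eq:key} and the resulting bound
\eqref{eq:bound} for $k\ge3$.

\section{Conclusion}

The non-detection theorems of \cite{MRZ} for hidden cliques, rank-one matrices and
rank-one tensors all follow from the inclusion of one body in an ellipsoid. The
inclusion holds in every dimension, and it is the definition of the threshold
after a change of scale. It would be interesting to know whether a similar
comparison of volumes can handle the conditional second moments of \cite{PWB}, and
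so give an equally short proof beyond $\bnd_k$.

\end{document}
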